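\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
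\newtheorem{cor}[thm]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\title{The Schneider--Vign\'eras functor on supercuspidal\\ mod $p$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schneider and Vign\'eras extended Colmez' functor to split reductive groups over $\Qp$. They left open whether the resulting localized Iwasawa modules are finitely generated for admissible representations of finite length. We show that the answer is negative for \emph{every} supercuspidal mod $p$ representation $\pi$ of $\GL_n(\Qp)$, $n\geq 3$, and of any split group with irreducible root system of rank at least $2$. In fact $\pi$ has no proper generating subrepresentation for the positive Borel monoid, so the underived functor returns the whole Pontryagin dual. The same holds over every finite extension of $\Qp$, the only exception being rank $1$ over $\Qp$ itself. We deduce this from a structure theorem: modulo Iwasawa modules of smaller dimension, the dual of $\pi$ is semisimple over all small open subgroups, with a bounded number of isotypic components.
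\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

The $p$-adic local Langlands correspondence for $\GL_2(\Qp)$ is realized by Colmez' functor \cite{Co} to $(\varphi,\Gamma)$-modules. Its construction rests on a finiteness property. An irreducible admissible mod $p$ representation of $\GL_2(\Qp)$ is generated, under the Borel subgroup, by a subspace that is stable under the positive monoid and whose dual is finitely generated over a power series ring in one variable.

Schneider and Vign\'eras \cite{SV} turned this into a definition for any split group $G$ over $\Qp$ with Borel subgroup $B=TN$. They consider all subspaces $V$ of a representation $\pi$ that are stable under the positive monoid $B_+=N_0T_+$ and generate $\pi$ under $B$, and they put $D(\pi):=\varinjlim V^\vee$. Deriving $D$ gives \'etale modules $D^i(\pi)$ over the Iwasawa algebra of $N_0$. These are then extended to a topological localization $\Lambda_\ell(N_0)$, a noncommutative version of Fontaine's ring. The following is called the fundamental open question of \cite{SV} by Erd\'elyi and Z\'abr\'adi \cite[section 1.2]{EZ}.

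\medskip
\noindent\textbf{Question.} \emph{If $\pi$ is admissible of finite length, are the modules $\Lambda_\ell(N_0)\otimes D^i(\pi)$ finitely generated over $\Lambda_\ell(N_0)$?}
\medskip

For $\GL_2(\Qp)$ the construction recovers Colmez' functor \cite{SV}. For principal series of $\GL_n$, Ollivier \cite{Ol} found resolutions computing the $D^i$, and Erd\'elyi \cite{Er} studied $D$ itself. In \cite{EZ} the functor $D$ is compared with Breuil's functor \cite{Br}. We know of no supercuspidal representation of a simple group of rank at least $2$ for which $D(\pi)$ had been determined.

There are negative results in rank one over fields $F\neq\Qp$. Supersingular representations of $\GL_2(F)$ are not finitely presented \cite{Sc,Wu}. The result closest to ours is due to Hu \cite[Appendix]{ZH}. For $p\geq 3$ and supersingular representations of $\GL_2(F)$ satisfying a Casimir annihilation condition, he shows that the canonical diagram of \cite{Hu} is the whole representation. Our arguments need no such condition, and no assumption on $p$ or on the Gelfand--Kirillov dimension.

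\subsection{Main results and outline of the paper}

Let $G$ be the group of points of a split connected reductive group with irreducible root system over a finite extension $F/\Qp$. Write $\Delta$ for the set of simple roots. Representations are smooth, over a field $k$ of characteristic $p$. Supercuspidal representations are by definition irreducible and admissible, and they always exist \cite{HKV}. Our first theorem (Theorem \ref{rank}) answers the Question.

\begin{thma}\label{A}
Assume $F=\Qp$ and $|\Delta|\geq 2$, and let $\pi$ be a supercuspidal representation of $G$ over a finite field $k$. Then $D(\pi)=\pi^\vee$, and this module has infinite rank over $k[[N_0]]$. The module $\Lambda_\ell(N_0)\otimes D^0(\pi)$ is not finitely generated, whatever the choice of $\ell$.
\end{thma}

The computation of $D(\pi)$ holds under the weaker hypothesis
\begin{equation}\tag{H}\label{H}
|\Delta|\geq 2\qquad\text{or}\qquad F\neq\Qp\ .
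\end{equation}
By Colmez' work this hypothesis cannot be dropped.

\begin{thma}[Theorem \ref{generating}]\label{B}
Assume \eqref{H}. The only generating $B_+$-subrepresentation of a supercuspidal representation $\pi$ of $G$ is $\pi$ itself.
\end{thma}

Both results come from a statement about the restriction of $\pi$ to small compact open subgroups $K$ of the derived group. Let $\cC_j(K)$ be the category of finitely generated $k[[K]]$-modules of dimension at most $j$, modulo those of dimension less than $j$.

\begin{thma}[Theorem \ref{finite}]\label{C}
Assume \eqref{H}. Let $\pi$ be supercuspidal and put $\delta:=\dim\pi^\vee$. For all sufficiently small $K$ the object $\pi^\vee$ of $\cC_\delta(K)$ is semisimple, and the number of its isotypic components does not depend on $K$. This number is $1$ if the group is semisimple and simply connected.
\end{thma}

Here is the plan of the proof. We call a compatible system of simple objects of $\cC_j(K)$, for shrinking $K$, a \emph{leaf}. The group $G$ acts on leaves. In section \ref{sec2} we show that the characteristic variety of a leaf is a cylinder in the directions conormal to its stabilizer.

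In section \ref{sec3} we suppose that $\pi^\vee$ has infinitely many leaves. They then fibre over a flag variety $G/P$, and $\pi^\vee$ behaves like the global sections of a sheaf on $G/P$ up to an error of dimension $\delta-1$. Comparing multiplicities under a contracting element of $T$ restricts this error severely. It can only have dimension exactly $\delta-1$ if $F=\Qp$, and then each of its leaves singles out a projective line in $G/P$. These lines are parametrized by a second flag variety $G/Q$, and the dual of the error is an honest sheaf on $G/Q$. It follows that $\pi$ is a quotient of a representation induced from $P$ or from $Q$. Theorems \ref{B} and \ref{A} are deduced in section \ref{sec4}.

Equivariant sheaves on flag varieties were brought into this subject in \cite{Co,SVZ}, and our limits over partitions are modelled on the \'etale hull of \cite{EZ}. Proposition \ref{cylinder} uses purely inseparable extensions of graded rings, as does the Frobenius pair method of \cite{AWZ}. Proposition \ref{split} is an analogue of Hartshorne's connectedness theorem \cite{Ha} and of its microlocal counterparts in \cite{KK}.

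\subsection{The special case of $\GL_3(\Qp)$}

Here $G/P$ is a projective plane. Cut it into small balls. If the leaves fibre over the plane, the module decomposes according to these balls, up to a defect of smaller dimension. Each piece of the defect of dimension $\delta-1$ belongs to one line of the plane. Pieces belonging to different lines meet in dimension at most $\delta-3$, which is too small to glue them together. So the defect localizes on the dual plane $G/Q$.

For $\GL_2(\Qp)$ the flag variety is itself the only line. Hence $Q=G$ and the argument gives nothing, as it must.

\subsection{Notations and preliminaries}

\subsubsection{The group}
Let $\mathbf G$ be a split connected reductive group over $\mathcal O_F$ with irreducible root system $\Phi$. Put $G:=\mathbf G(F)$ and $G_1:=\mathbf G^{\rm der}(F)$. Fix a split Borel subgroup $B=TN$ defined over $\mathcal O_F$. We write $N_\gamma$ for the root subgroups, $G^+$ for the subgroup they generate, and $s_\gamma$ for the reflections. Put $N_0:=N\cap\mathbf G(\mathcal O_F)$, $T_+:=\{t\in T\mid tN_0t^{-1}\subseteq N_0\}$ and $B_+:=N_0T_+$.

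The Lie algebra $\fg$ of $G_1$ is always viewed over $\Qp$. It is simple, of dimension $d$, say. The adjoint action is written $\xi\mapsto g\xi$. For a subgroup of $G$, the corresponding gothic letter denotes the Lie algebra of its intersection with $G_1$. A \emph{small group} is a torsion-free open pro-$p$ subgroup of $G_1$.

\subsubsection{Representations and the functor $D$}\label{prelimD}
An irreducible admissible representation is \emph{supercuspidal} if it is not a subquotient of $\Ind_P^G\sigma$ with $P$ a proper parabolic subgroup and $\sigma$ an irreducible admissible representation of its Levi quotient. We write $\pi^\vee$ for the linear dual of $\pi$, a pseudocompact module.

A $B_+$-subrepresentation $V\subseteq\pi$ is \emph{generating} if $BV$ spans $\pi$. These subrepresentations are closed under finite intersections, and $D(\pi):=\varinjlim_VV^\vee$.

In \cite{SV} one has $F=\Qp$, and $k=o/\varpi$ for the ring of integers $o$ of a $p$-adic field. The modules $D^i(\pi)$ are the cohomology of $D(I_\bullet)$, where $I_\bullet\to\pi$ is a resolution by compactly induced representations of $B$. The functor $D$ turns surjections into injections, so $D(\pi)\subseteq D^0(\pi)$. Given a surjective homomorphism $\ell\colon N_0\to\Zp$, the ring $\Lambda_\ell(N_0)$ is the completed localization of $o[[N_0]]$ at the kernel of $o[[N_0]]\to k[[\Zp]]$. We only use that it is noetherian and flat over $o[[N_0]]$ and that $\varpi$ is not a unit in it \cite{SVe,SV}.

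\subsubsection{Iwasawa modules and duality}
Put $\Lambda(K):=k[[K]]$. By a \emph{module} we mean a finitely generated $\Lambda(K)$-module for some small group $K$, which we allow ourselves to shrink. A \emph{$G$-module} is the dual of an admissible representation of $G$ on which an open subgroup of the centre acts trivially. It is a module in the above sense. The dual of an irreducible admissible representation is a simple $G$-module.

Put $E^i(X):=\Ext^i_{\Lambda(K)}(X,\Lambda(K))$, made into a left module by inversion. This is independent of $K$ and compatible with conjugation, so it takes $G$-modules to $G$-modules. The \emph{dimension} of $X$ is $d-\min\{i\mid E^i(X)\neq0\}$. We write $X_{<j}$ for the largest submodule of dimension less than $j$. If $\dim X\leq j$ and $X_{<j}=0$, we call $X$ \emph{pure of dimension $j$}.

The following facts are consequences of Auslander regularity (see \cite{Bj} and \cite[section 3]{Ko}). We have $\dim E^i(X)\leq d-i$. If $\dim X\leq j$, then the natural map
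$$X\to\widehat X:=E^{d-j}E^{d-j}(X)$$
has kernel $X_{<j}$ and cokernel of dimension at most $j-2$. We call $X$ \emph{reflexive} if this map is bijective. The module $E^{d-j}(X)$ is pure of dimension $j$ and reflexive. The category $\cC_j(K)$ has finite length, and $E^{d-j}$ induces an exact duality on it.

\subsubsection{Characteristic varieties}
Let $\fL\subset\fg$ be a $\Zp$-lattice and put $S_\fL:=\operatorname{Sym}_k(\fL\otimes_{\Zp}k)$. We write $\bar\xi\in S_\fL$ for the image of $\xi\in\fL$. For $n\gg0$ the set $K(p^n\fL):=\exp(p^n\fL)$ is a uniform small group acting trivially on $\fL/p\fL$. This notation is only used for such $n$.

We filter $\Lambda(K(p^n\fL))$ by placing the $r$th power of the maximal ideal in degree $rp^n$. The graded ring is a polynomial ring \cite[chapter 7]{DDMS}. We embed it in $S_\fL$ by sending the class of $\exp(p^n\xi)-1$ to $\bar\xi^{p^n}$. These filtrations are compatible as $n$ grows, and they induce a filtration $\Fil_\fL$ on $\Lambda(K)$ for each open $K\subseteq K(p^n\fL)$.

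For a module $X$ put $\Fil^s_\fL X:=\Fil^s_\fL\Lambda(K)\cdot X$. As $S_\fL$ is finite and purely inseparable over $\gr\Lambda(K)$, the support of $\gr X$ is a closed cone $\Ch_\fL(X)\subseteq\Spec S_\fL$. Its dimension is $\dim X$. For modules of dimension at most $j$, with $j$ clear from the context, put
$$e_\fL(X):=\lim_{s\to\infty}j!\,s^{-j}\dim_kX/\Fil_\fL^sX\ .$$
We use the following standard facts \cite{Bj,BE}.
\begin{enumerate}[(C1)]
\item $\Ch_\fL(X)$ and $e_\fL(X)$ are independent of $K$ and compatible with simultaneous conjugation of $\fL$ and $X$. In a short exact sequence, $\Ch_\fL$ of the middle term is the union of the other two.
\item The number $e_\fL$ is additive on $\cC_j(K)$. So is the length of $\gr X$ at the generic point of a $j$-dimensional variety, which may be computed with any good filtration.
\item We have $\Ch_\fL(E^i(X))\subseteq\Ch_\fL(X)$.
\item (Gabber; see \cite[Theorem 5.23]{BE}.) If $X$ is pure of dimension $j$, then every irreducible component of $\Ch_\fL(X)$ has dimension $j$.
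\end{enumerate}

\section{Iwasawa modules over shrinking subgroups}\label{sec2}

\subsection{Changing the lattice}

\begin{lem}\label{compare}
Let $\fL=\bigoplus_i\Zp\xi_i$ and $\fL'=\bigoplus_i\Zp p^{a_i}\xi_i$ with $a_i\in\mathbb Z$, and put $a:=\sum_i\max(a_i,0)$. Let $X$ be pure of dimension $j$. Then $e_{\fL'}(X)\leq p^ae_\fL(X)$. If equality holds, then $\bar\xi_i$ vanishes on $\Ch_\fL(X)$ whenever $a_i<0$.
\end{lem}
\begin{proof}
Work over $K=K(p^n\fL)$ with $n$ large. The element $b_i:=\exp(p^n\xi_i)-1$ has degree $p^n$ for $\fL$ and degree $p^{n-a_i}$ for $\fL'$. Write $\gr_\fL\Lambda(K)=k[x_1,\dots,x_d]=:S$, where $x_i$ is the class of $b_i$. Let $J_s\subset S$ be spanned by the monomials $\prod x_i^{r_i}$ with $\sum r_ip^{n-a_i}\geq s$. Then $\gr_\fL(X/\Fil^s_{\fL'}X)$ is a quotient of $\gr_\fL X/J_s\gr_\fL X$.

Filter $\gr_\fL X$ with quotients $S/I$, where $I$ is a homogeneous prime. Replace each $I$ by its initial ideal $\operatorname{in}(I)$ for some monomial order. As $J_s$ is a monomial ideal, we have $\dim_kS/(I+J_s)\leq\dim_kS/(\operatorname{in}(I)+J_s)$. Finally, filter each $S/\operatorname{in}(I)$ with quotients $k[x_i\mid i\in A]$ for subsets $A\subseteq\{1,\dots,d\}$. Let $A_1,\dots,A_r$ be the subsets of size $j$ obtained in this way, with repetitions. Counting monomials gives
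$$e_\fL(X)=rp^{-nj}\ ,\qquad e_{\fL'}(X)\leq p^{-nj}\sum_{\nu=1}^rp^{\sum_{i\in A_\nu}a_i}\ .$$
This proves the inequality. It is strict if some $A_\nu$ contains an index $i$ with $a_i<0$.

Suppose that $x_i$ does not vanish on $\Ch_\fL(X)$. By (C4) one of the primes $I$ with $\dim S/I=j$ does not contain $x_i$. For this prime use the reverse lexicographic order in which $x_i$ comes last. Then $x_i$ is a nonzerodivisor modulo $\operatorname{in}(I)$ \cite[Proposition 15.12]{Ei}, so $i$ belongs to some $A_\nu$.
\end{proof}

\subsection{Leaves and their stabilizers}

Restriction and induction between small groups are exact and preserve dimension, so they pass to the categories $\cC_j$.

\begin{lem}\label{clifford}
Let $K'$ be an open normal subgroup of a small group $K$. The restriction to $K'$ of a simple object $X$ of $\cC_j(K)$ is semisimple. Its isotypic components are permuted transitively by $K$, and $X$ is induced from any one of them, viewed over its stabilizer. Each simple object of $\cC_j(K')$ occurs in the restriction of exactly one simple object of $\cC_j(K)$.
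\end{lem}
\begin{proof}
The $K$-translates of a simple $K'$-subobject of $X$ have sum $X$. This gives the first assertions, as in ordinary Clifford theory. A simple object of $\cC_j(K')$ occurs in the restriction of its induction, hence in the restriction of some simple object.

For uniqueness let $X_1,X_2$ be pure $\Lambda(K)$-modules that are simple in $\cC_j(K)$ and have a common constituent over $K'$. There is a $\Lambda(K')$-submodule $X_1'\subseteq X_1$ with $\dim X_1/X_1'<j$ and $\Hom_{\Lambda(K')}(X_1',X_2)\neq0$. Intersecting its translates, we may assume that $X'_1$ is stable under $K$. The $p$-group $K/K'$ fixes a nonzero vector in this space of homomorphisms. That vector is an isomorphism in $\cC_j(K)$.
\end{proof}

Open subgroups of pro-$p$ groups are subnormal. So for any inclusion $K'\subseteq K$ of small groups, restriction preserves semisimplicity, and we obtain a surjection with finite fibres from the simple classes of $\cC_j(K')$ to those of $\cC_j(K)$. A \emph{leaf of dimension $j$} is an element $y=(y_K)_K$ of the inverse limit of these sets.

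The group $G$ acts on leaves by conjugation. By Lemma \ref{clifford} and compactness we have
\begin{equation}\label{orbit}
Ky=\{y'\mid y'_K=y_K\}\ .
\end{equation}
Let $H_y\subseteq G$ be the stabilizer of $y$. The group $H_y\cap K$ is an intersection of open subgroups, so it is closed and has a Lie algebra $\fh_y$. Duality gives an equivariant involution $y\mapsto y^*$.

For $\dim X\leq j$ let $Y(X)$ be the set of leaves $y$ such that $y_K$ is a constituent of $X$ in $\cC_j(K)$. This set is independent of $K$, and it is a finite union of $K$-orbits. If $O$ is a set of leaves stable under some small group, let $X^O$ be the largest submodule of $X$ whose leaves lie in $O$. It does not change when $K$ shrinks.

For $K\subseteq K(p^n\fL)$ let $\Ch_\fL(y)$ be the characteristic variety of a pure representative of $y_K$. By (C2) and (C4) it is independent of the representative. It is independent of $K$ by Lemma \ref{clifford}, since $K(p^n\fL)$ acts trivially on $S_\fL$. In particular, $\Ch_\fL(y)$ only depends on the orbit $K(p^n\fL)y$. By (C3) we have $\Ch_\fL(y^*)=\Ch_\fL(y)$. If $X$ is pure, then $\Ch_\fL(X)$ is the union of the finitely many varieties $\Ch_\fL(y)$ with $y\in Y(X)$.

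\begin{pro}\label{cylinder}
For every leaf $y$ and every lattice $\fL$, the variety $\Ch_\fL(y)$ is the inverse image of a closed subset of $\Spec\operatorname{Sym}_k((\fh_y\cap\fL)\otimes k)$.
\end{pro}
\begin{proof}
Extend a basis $\xi_1,\dots,\xi_h$ of $\fh_y\cap\fL$ to a basis $\xi_1,\dots,\xi_d$ of $\fL$. Take $K=K(p^n\fL)$ so small that $H_y\cap K=\exp(p^n(\fh_y\cap\fL))$. Put $g_i:=\exp(p^n\xi_i)$ and $S:=\gr\Lambda(K)=k[x_1,\dots,x_d]$. Let $V\subseteq\Spec S$ be an irreducible component of $\Ch_\fL(y)$, and let $\mu$ be the length of $\gr y_K$ at its generic point.

Let $q=p^m$ and $K_m:=K(p^{n+m}\fL)$. By \eqref{orbit} the stabilizer of $y_{K_m}$ in $K$ is $K':=(H_y\cap K)K_m$. So $y_K$ is represented by $\Lambda(K)\otimes_{\Lambda(K')}X'$ for some module $X'$. The group $K'$ has the ordered basis $g_1,\dots,g_h,g_{h+1}^q,\dots,g_d^q$. Hence
$$S':=\gr\Lambda(K')=k[x_1,\dots,x_h,x_{h+1}^q,\dots,x_d^q]\ .$$
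The ring $S$ is free of rank $q^{d-h}$ over $S'$. So $\Lambda(K)$ is filtered free over $\Lambda(K')$, and the induced module has a good filtration with graded module $S\otimes_{S'}\gr X'$.

The map $\Spec S\to\Spec S'$ is a homeomorphism. If $V'$ is the image of $V$, then $S\otimes_{S'}k(V')$ is a local algebra of dimension $q^{d-h}$ over $k(V')$ with residue field $k(V)$. Therefore
$$\mu\geq q^{d-h}/[k(V):k(V')]\ .$$
Let $k_0\subseteq k(V)$ be generated over $k$ by $x_1,\dots,x_h$, and fix a transcendence basis $z_1,\dots,z_r$ of $k(V)/k_0$. The field $k(V')$ contains $k_0(z_1^q,\dots,z_r^q)$. So $[k(V):k(V')]\leq cq^r$ with $c$ independent of $q$. Letting $q\to\infty$ we get $r=d-h$. Thus $x_{h+1},\dots,x_d$ are algebraically independent over $k_0$, which is the claim for $V$.
\end{proof}

We call $\xi\in\fg$ a \emph{null vector} of $y$ if $\bar\xi$ vanishes on $\Ch_\fL(y)$ for every lattice $\fL$ containing $\xi$.

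\begin{cor}\label{cut}
Let $\xi_1,\dots,\xi_r\in\fg$ be linearly independent modulo a subspace $\mathfrak v$. There is a lattice $\fL$ containing them such that
$$\dim\bigl(\Ch_\fL(y)\cap\{\bar\xi_1=\dots=\bar\xi_r=0\}\bigr)=j-r$$
for every leaf $y$ of dimension $j$ with $\fh_y\subseteq\mathfrak v$. In particular, every leaf satisfies $j\geq d-\dim\fh_y$, and its null vectors lie in $\fh_y$.
\end{cor}
\begin{proof}
Take $\fL=\bigoplus_i\Zp\xi_i\oplus\fL''$ with $\mathfrak v\subseteq\Qp\fL''$ and apply Proposition \ref{cylinder}.
\end{proof}

\subsection{A splitting criterion}

Two leaves $y_1,y_2$ of dimension $j$ are \emph{distant} if $\dim(\Ch_\fL(y_1)\cap\Ch_\fL(y_2))\leq j-2$ for some lattice $\fL$.

\begin{pro}\label{split}
Let $X$ be reflexive of dimension $j$. Assume that $Y(X)=Y_1\sqcup Y_2$, where both sets are stable under a small group and each leaf in $Y_1$ is distant from each leaf in $Y_2$. Then $X=X^{Y_1}\oplus X^{Y_2}$.
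\end{pro}
\begin{proof}
Put $c:=d-j$. A lattice $\fL$ that works for $(y_1,y_2)$ works on all of $K(p^n\fL)y_1\times K(p^n\fL)y_2$. Each $Y_i$ is a finite union of orbits of a compact group, so finitely many such sets cover $Y_1\times Y_2$. Choose a small group $K$ inside all the corresponding groups $K(p^n\fL)$, acting on $X$ and preserving $Y_1$.

Let $A$ and $A'$ be pure $\Lambda(K)$-modules of dimension $j$ with $Y(A)\subseteq Y_1$ and $Y(A')\subseteq Y_2^*$. We claim that
\begin{equation}\label{rhom}
\RHom_{\Lambda(K)}\bigl(A,\RHom_{\Lambda(K)}(A',\Lambda(K))\bigr)
\end{equation}
has no cohomology in degrees below $c+2$. A pure module has a filtration whose quotients are pure and simple in $\cC_j(K)$, so we may assume that $A$ and $A'$ are of this kind. Then $\Ch_\fL(A)\cap\Ch_\fL(A')$ has codimension at least $c+2$ for some $\fL$. By the Hochschild--Serre spectral sequence along a subnormal chain, we may prove the claim after replacing $K$ by a subgroup $K(p^n\fL)$.

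Put $S=\gr\Lambda(K)$, and lift graded free resolutions of $\gr A$ and $\gr A'$ to filtered free resolutions. Then \eqref{rhom} is represented by a completely filtered complex whose graded complex computes $\RHom_S(\gr A\otimes^L_S\gr A',S)$. Here $\gr A'$ is twisted by the automorphism $-1$ induced by inversion, which does not change its support. All the Tor modules are supported in codimension at least $c+2$. So the graded complex is exact in degrees below $c+2$, and the claim follows. Since $E^c(A')$ is the lowest cohomology of the inner complex, we obtain
\begin{equation}\label{ext}
\Ext^1_{\Lambda(K)}(A,E^c(A'))=0\ .
\end{equation}
The same holds with $Y_1$ and $Y_2$ interchanged.

We now prove, by induction on the length in $\cC_j(K)$, that $\widehat{X'}$ decomposes as required for every $\Lambda(K)$-submodule $X'\subseteq X$. Choose an exact sequence $0\to X''\to X'\to A\to0$ with $A$ pure and simple in $\cC_j(K)$, say with $Y(A)\subseteq Y_1$. By induction $\widehat{X''}=X_1\oplus X_2$ with $Y(X_i)\subseteq Y_i$. Push the sequence out along $X''\to\widehat{X''}$. By \eqref{ext} with $A'=E^c(X_2)$, the pushout is $X_1^+\oplus X_2$, where $X_1^+$ is an extension of $A$ by $X_1$. It contains $X'$ with quotient of dimension at most $j-2$. Hence $\widehat{X'}=\widehat{X_1^+}\oplus X_2$.
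\end{proof}

\section{Leaves of irreducible representations}\label{sec3}

\subsection{The map to a flag variety}

\begin{pro}\label{simple}
Let $M$ be a simple $G$-module of dimension $\delta$. Then $M$ is pure, it is semisimple in $\cC_\delta(K)$ for all sufficiently small $K$, and $G$ acts transitively on $Y(M)$. If $Y(M)$ is infinite, there is a $G$-equivariant map $Y(M)\to G/P$ for some maximal proper parabolic subgroup $P$.
\end{pro}
\begin{proof}
The submodule $M_{<\delta}$ is stable under $G$, so it is zero. Let $M_K\subseteq M$ be the largest submodule that is semisimple in $\cC_\delta(K)$. It is nonzero and grows as $K$ shrinks. Along the open normal subgroups of one fixed small group it becomes stationary, by the noetherian property. The limit is stable under $G$, so it is $M$. If $O\subseteq Y(M)$ is a $G$-orbit, then $M^O$ is nonzero and stable under $G$. Hence $O=Y(M)$.

Assume that $Y(M)=Gy$ is infinite. A small group has finitely many orbits on it, so $\fh_y\neq\fg$. If $\fh_y=0$, then $\delta=d$ by Corollary \ref{cut}. But $\Lambda(K)$ is a noetherian domain for uniform $K$, so there is only one leaf of dimension $d$. Thus $\fh_y\neq0$. Since $\fg$ is simple, the normalizer $\mathbf H$ of $\fh_y$ in $\mathbf A:=\operatorname{Res}_{F/\Qp}\mathbf G^{\rm ad}$ is a proper algebraic subgroup. It contains the image of $H_y$.

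Suppose that the identity component of $\mathbf H$ is reductive. Then $\mathbf A/\mathbf H$ is affine, so $\mathbf H$ is the stabilizer of a vector $v$ in an algebraic representation of $\mathbf A$ over $\Qp$. The orbit $Gv$ is a finite union of orbits of a small group, so it is bounded. A bounded polynomial map is constant, hence all root subgroups fix $v$. This gives $\mathbf H=\mathbf A$, a contradiction.

So $\mathbf H$ has a nontrivial unipotent radical. By \cite[Proposition 3.1]{BT} it lies in a proper parabolic subgroup of $\mathbf A$ defined over $\Qp$. Therefore $H_y$ lies in a proper parabolic subgroup of $G$.
\end{proof}

\subsection{Contraction on the big cell}\label{setup}

In this subsection and the next we fix the following data:
\begin{itemize}
\item a standard maximal parabolic subgroup $P=LU$, with opposite $\overline P=L\overline U$;
\item a nonzero $G$-module $X$ that is pure of dimension $\delta$ and semisimple in $\cC_\delta(K)$ for some $K$;
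\item a $G$-equivariant map $\rho\colon Y(X)\to G/P$.
\end{itemize}
For $x=gP$ we put $\fp_x:=g\fp$ and $\fu_x:=g\fu$. For a compact open subset $\Omega\subseteq G/P$ put
$$X_\Omega:=X/X^{Y(X)\setminus\rho^{-1}(\Omega)}\ .$$
This module is pure, and by semisimplicity $Y(X_\Omega)=\rho^{-1}(\Omega)$. An element $g\in G$ carries $X_\Omega$ to $X_{g\Omega}$. If $\Omega=\bigsqcup_i\Omega_i$ is a finite partition, then each map $X_\Omega\to X_{\Omega_i}$ is onto, and
\begin{equation}\label{partition}
X_\Omega\to\bigoplus_iX_{\Omega_i}\quad\text{is injective with cokernel of dimension less than }\delta\ .
\end{equation}

Put $\overline U_0:=\overline U\cap\mathbf G(\mathcal O_F)$ and $C:=\overline U_0P/P$. Let $t=\lambda(p)$, where $\lambda$ is a central cocharacter of $L$ such that $t$ contracts $\overline\fu$ and expands $\fu$. Let $\fL_0$ be the Lie algebra of $\mathbf G^{\rm der}$ over $\mathcal O_F$, and put $\fL_1:=t^{-1}\fL_0$.

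\begin{lem}\label{contract}
The elements of $\fu\cap\fL_1$ vanish on $\Ch_{\fL_1}(X_C)$.
\end{lem}
\begin{proof}
The set $C$ is the disjoint union of the sets $utC$ for $u\in\overline U_0/t\overline U_0t^{-1}$. The lattice $\fL_0$ is stable under $\overline U_0$. So \eqref{partition} gives
$$e_{\fL_0}(X_C)=\sum_ue_{\fL_0}(X_{utC})=[\overline U_0:t\overline U_0t^{-1}]\,e_{\fL_1}(X_C)\ .$$
This is the case of equality in Lemma \ref{compare}, applied to $\fL=\fL_1$ and $\fL'=t\fL_1$ with a basis of eigenvectors of $t$.
\end{proof}

For $a\gg0$ put $K^-_a:=\exp(p^a(\fL_1\cap\overline\fp))$. By Lemma \ref{contract} and (C3), the graded modules of $X_C$ and of all the $E^i(X_C)$ are finite over $\gr\Lambda(K_a^-)$. In particular these modules are finitely generated over $\Lambda(K_a^-)$.

\begin{pro}\label{null}
Let $y\in Y(X)$. Every element of $\fu_{\rho(y)}$ is a null vector of $y$.
\end{pro}
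\begin{proof}
We may assume $\rho(y)=P$. Let $\fL$ be a lattice and $\xi\in\fu\cap\fL$. Choose $r\geq0$ with $p^r\fL_1\subseteq\fL$. Then choose $m\geq0$ such that $\eta:=t^{-m}\xi$ lies in $p^{r+1}\fL_1$. The lattice $\fL_2:=t^{-m}\fL$ contains $\eta$. It also contains $p^r(\fL_1\cap\overline\fp)$, because $t$ maps $\fL_1\cap\overline\fp$ into itself.

Work over $K(p^a\fL_1)$ with $a$ large. Lift homogeneous generators of $\gr_{\fL_1}X_C$ over $\gr\Lambda(K_a^-)$, and let $s_0$ bound their degrees. Successive approximation gives the first inclusion in
$$\Fil^s_{\fL_1}X_C\subseteq\Fil^{s-s_0}_{\fL_1}\Lambda(K_a^-)\cdot X_C\subseteq\Fil_{\fL_2}^{(s-s_0)/p^r}X_C\ .$$
The second holds because $K_a^-\subseteq K(p^{a-r}\fL_2)$. The element $\exp(p^n\eta)-1$ has degree at least $p^{n+r+1}$ for $\fL_1$. Hence
$$(\exp(p^n\eta)-1)X_C\subseteq\Fil_{\fL_2}^{p^{n+1}-s_0}X_C\ .$$
For large $n$ we have $p^{n+1}-s_0>p^n$. Then $\bar\eta^{p^n}$ kills the degree $0$ part of $\gr_{\fL_2}X_C$, which generates this module. So $\bar\eta$ vanishes on $\Ch_{\fL_2}(X_C)$. This variety contains $\Ch_{\fL_2}(t^{-m}y)$, as $\rho(t^{-m}y)=P$ lies in $C$. Now conjugate by $t^m$.
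\end{proof}

Let $\cP$ run over the finite partitions of $G/P$ into compact open sets, and put
$$A^i:=\varprojlim_\cP\bigoplus_{\Omega\in\cP}E^i(X_\Omega)\ .$$
The partitions stable under a given compact open subgroup $K\subseteq G_1$ are cofinal, so $A^i$ is a pseudocompact $\Lambda(K)$-module. It carries compatible actions of $G$ and of the algebra $C^\infty(G/P,k)$ of locally constant functions.

\begin{pro}\label{fg}
Each $A^i$ is finitely generated over $\Lambda(K)$, so it is a $G$-module.
\end{pro}
\begin{proof}
Finitely many translates of $C$ cover $G/P$. So it suffices to treat the summand $A^i(C)$ cut out by the characteristic function of $C$. Let $L'$ be an open pro-$p$ subgroup of $L\cap\mathbf G^{\rm der}(\mathcal O_F)$, and put $J:=\overline U_0L'$. The partitions of $C$ into the sets $ut^mC$ are cofinal as $m\to\infty$. The group $J$ permutes the members of the $m$th partition transitively, with stabilizer $t^mJt^{-m}$. Therefore
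$$A^i(C)=\varprojlim_m\Lambda(J)\otimes_{\Lambda(t^mJt^{-m})}E^i(X_{t^mC})\ .$$
The $J$-coinvariants of the $m$th term are isomorphic to $E^i(X_C)_J$. This space is finite dimensional, since $J$ contains $K_a^-$ for large $a$. Coinvariants commute with inverse limits of pseudocompact modules, so $A^i(C)_J$ is finite dimensional. By the topological Nakayama lemma, $A^i(C)$ is already finitely generated over $\Lambda(J)$.
\end{proof}

\subsection{Gluing in codimension one}

For a partition $\cP$ of $G/P$ define $\Gamma_\cP$ by the exact sequence
\begin{equation}\label{gamma}
0\to X\to\bigoplus_{\Omega\in\cP}X_\Omega\to\Gamma_\cP\to0\ .
\end{equation}
Let $Y'$ be the set of leaves of dimension $\delta-1$ belonging to some $\Gamma_\cP$. It is stable under $G$.

We say that $z\in Y'$ \emph{appears} in a module if it is a leaf of a subquotient of dimension $\delta-1$, over some small group. Put
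$$\Sigma(z):=\{x\in G/P\mid z\text{ appears in }X_\Omega\text{ for every compact open }\Omega\ni x\}\ .$$
We have $\Sigma(gz)=g\Sigma(z)$ for $g\in G$.

\begin{lem}\label{sigma}
The set $\Sigma(z)$ has at least two elements. For every $x\in\Sigma(z)$ the following hold.
\begin{enumerate}[$(a)$]
\item The elements of $\fu_x$ are null vectors of $z$.
\item The null vectors of $z$ span a subspace of dimension at most $1$ in $\fg/\fp_x$.
\end{enumerate}
\end{lem}
\begin{proof}
If $z$ appears in an extension, then it appears in the submodule or in the quotient. So by \eqref{partition} and compactness, $\Sigma(z)$ meets every $\Omega$ such that $z$ appears in $X_\Omega$. The module $\Gamma_\cP$ is a successive extension of cokernels of maps $X_{\Omega\sqcup\Omega'}\to X_\Omega\oplus X_{\Omega'}$. Each of these is a quotient of both $X_\Omega$ and $X_{\Omega'}$. Hence $\Sigma(z)$ meets two disjoint sets.

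Let $x\in\Sigma(z)$ and let $\fL$ be any lattice. Taking $\Omega=K(p^n\fL)x$ we obtain
$$\Ch_\fL(z)\subseteq\Ch_\fL(X_\Omega)=\bigcup_{\rho(y)=x}\Ch_\fL(y)\ ,$$
a finite union. So $(a)$ follows from Proposition \ref{null}. If $\rho(y)=x$, then $\fh_y\subseteq\fp_x$. Suppose that two null vectors of $z$ are independent modulo $\fp_x$. Corollary \ref{cut} then provides a lattice with $\dim\Ch_\fL(z)\leq\delta-2$, which is absurd.
\end{proof}

Let $\alpha$ be the simple root that does not belong to $L$. Let $Q$ be the standard parabolic subgroup whose Levi subgroup contains all simple roots except the neighbours of $\alpha$ in the Dynkin diagram. As $\Phi$ is irreducible, $Q$ is proper if $|\Delta|\geq2$. The $Q$-orbit of the base point of $G/P$ is the projective line
$$\mathbb L:=\{P\}\cup N_\alpha s_\alpha P/P\ .$$
Its stabilizer is exactly $Q$, since $s_\beta s_\alpha P\notin\mathbb L$ for a neighbour $\beta$ of $\alpha$. So $G/Q$ parametrizes the translates of $\mathbb L$. Put $\fr:=\sum_{x\in\mathbb L}\fu_x$, a subspace of $\fg$ stable under $Q$.

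\begin{pro}\label{lines}
If $F\neq\Qp$, then $Y'$ is empty. If $F=\Qp$, there is a $G$-equivariant map $\rho'\colon Y'\to G/Q$ such that the span of the null vectors of $z$ contains $g\fr$ whenever $\rho'(z)=gQ$.
\end{pro}
\begin{proof}
Let $z\in Y'$. After translating we may assume $P\in\Sigma(z)$. Write another point of $\Sigma(z)$ as $gwP$, where $g\in P$ and $w\neq1$ has minimal length in its double coset under the Weyl group of $L$. Both $w$ and $w^{-1}$ keep the positive roots of $L$ positive. So if $\gamma<0$ and $w^{-1}\gamma>0$, then neither $\gamma$ nor $w^{-1}\gamma$ is a root of $L$. The image of $gw\fu$ in $\fg/\fp$ therefore has dimension $[F:\Qp]$ times the length of $w$. Lemma \ref{sigma} forces $F=\Qp$ and $w=s_\alpha$. The image is then the line $g\fg_{-\alpha}$.

Translating by an element of $P$, we may assume $s_\alpha P\in\Sigma(z)$. If $gs_\alpha P\in\Sigma(z)$ with $g\in P$, then $g$ stabilizes the line $\fg_{-\alpha}\subseteq\fg/\fp$ by Lemma \ref{sigma}. The stabilizer of this line in $P$ contains $B$, and it does not contain $s_\beta$ for any neighbour $\beta$ of $\alpha$. So it lies in $Q$, and $\Sigma(z)\subseteq\mathbb L$.

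By Lemma \ref{sigma}$(a)$ and Corollary \ref{cut} we have $\fu\subseteq\fh_z$. So an open subgroup of $N_\alpha$ fixes $z$ and preserves $\Sigma(z)$. Hence $\Sigma(z)$ is infinite, and it is Zariski dense in $\mathbb L$. In particular $\sum_{x\in\Sigma(z)}\fu_x=\fr$. For general $z$ we define $\rho'(z)$ to be the unique translate of $\mathbb L$ that contains $\Sigma(z)$.
\end{proof}

\begin{pro}\label{distant}
Leaves $z_1,z_2\in Y'$ with $\rho'(z_1)\neq\rho'(z_2)$ are distant.
\end{pro}
\begin{proof}
We first show that the image of $\fr$ in $\fg/g\fq$ has dimension at least $2$ for $g\notin Q$. The locus in the flag variety of $Q$ where this dimension is at most $1$ is Zariski closed and stable under the Borel subgroup. So it is a union of Schubert varieties. If it were larger than the base point, it would contain $s_\beta Q$ for some neighbour $\beta$ of $\alpha$.

However, $\fg_\beta$ and $\fg_{-\alpha}$ are contained in $s_\alpha\fu\subseteq\fr$, because $s_\alpha(\beta)$ and $\alpha$ have positive $\alpha$-coefficient. Neither $\beta$ nor $-\alpha$ is a root of $s_\beta\fq$, because $s_\beta(\beta)$ and $s_\beta(-\alpha)$ have negative $\beta$-coefficient. This proves the assertion.

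We may assume $\rho'(z_2)=Q$ and $\rho'(z_1)=gQ$ with $g\notin Q$. By Proposition \ref{lines}, $z_2$ has two null vectors that are independent modulo $g\fq$. Since $\fh_{z_1}\subseteq g\fq$, Corollary \ref{cut} gives a lattice for which $\Ch_\fL(z_1)\cap\Ch_\fL(z_2)$ has dimension at most $\delta-3$.
\end{proof}

\begin{cor}\label{sequence}
Put $c:=d-\delta$. There is an exact sequence of $G$-modules
$$0\to A^c\to E^c(X)\to R\ ,$$
where $R$ carries a $G$-equivariant action of $C^\infty(G/Q,k)$ by continuous endomorphisms. If $F\neq\Qp$, then $R=0$.
\end{cor}
\begin{proof}
Put $R:=\varprojlim_\cP E^{c+1}(\Gamma_\cP)$. We have $E^c(\Gamma_\cP)=0$, and inverse limits of pseudocompact modules are exact. So \eqref{gamma} yields a $G$-equivariant exact sequence
$$0\to A^c\to E^c(X)\to R\to A^{c+1}\ .$$
By Proposition \ref{fg} all its terms are $G$-modules. If $F\neq\Qp$, then $\dim\Gamma_\cP\leq\delta-2$ by Proposition \ref{lines}, so $R=0$.

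Let $F=\Qp$. The module $E^{c+1}(\Gamma_\cP)$ is reflexive of dimension $\delta-1$, and its leaves have the form $z^*$ with $z\in Y'$. Let $\Omega\subseteq G/Q$ be compact open. By Propositions \ref{distant} and \ref{split}, the module is the direct sum of its part with $\rho'(z)\in\Omega$ and its part with $\rho'(z)\notin\Omega$. There are no nonzero maps between pure modules of the same dimension without common leaves. So the corresponding projections commute with each other and with the transition maps. They define the action of the characteristic functions of the sets $\Omega$ on $R$. It is equivariant because $\rho'$ is.
\end{proof}

\subsection{Finiteness of the set of leaves}

\begin{lem}\label{induced}
Let $P'=L'U'$ be a parabolic subgroup. Let $A$ be a $G$-module with an equivariant action of $C^\infty(G/P',k)$ by continuous endomorphisms. Then $A$ is the dual of $\Ind_{P'}^G\sigma$ for an admissible representation $\sigma$ of $L'$.
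\end{lem}
\begin{proof}
The smooth representation dual to $A$ is the space of sections of an equivariant sheaf on $G/P'$. So it equals $\Ind_{P'}^G\sigma$, where the smooth representation $\sigma$ of $P'$ is the stalk at the base point (as in \cite[2.23]{BZ}). For a compact open subgroup $K\subseteq G$, the space $\sigma^{P'\cap K}$ embeds in $(\Ind_{P'}^G\sigma)^K$. Hence $\sigma$ is admissible as a representation of $P'$.

It remains to see that $U'$ acts trivially. Choose $\tau$ in the centre of $L'$ contracting $U'$. A given vector of $\sigma$ is fixed by a compact open subgroup $L''U''$ of $P'$ with $\tau U''\tau^{-1}\subseteq U''$. The subspace
$$\sigma^{L''\tau^{-m}U''\tau^m}=\tau^{-m}\sigma^{L''U''}$$
of $\sigma^{L''U''}$ has the same finite dimension, so the two are equal for all $m\geq0$. The groups $\tau^{-m}U''\tau^m$ exhaust $U'$.
\end{proof}

\begin{thm}\label{finite}
Assume \eqref{H} and let $\pi$ be supercuspidal. Then $Y(\pi^\vee)$ is finite, and Theorem \ref{C} holds.
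\end{thm}
\begin{proof}
Put $M:=\pi^\vee$, $\delta:=\dim M$ and $c:=d-\delta$. Suppose that $Y(M)$ is infinite. By Proposition \ref{simple} and duality, $X:=E^c(M)$ satisfies the assumptions of subsection \ref{setup}. The simple $G$-module $M$ embeds in $E^c(X)$. By Corollary \ref{sequence} it therefore embeds in $A^c$ or in $R$. In the second case $F=\Qp$, so $Q$ is proper by \eqref{H}.

By Lemma \ref{induced}, $\pi$ is then a quotient of $\Ind_{P'}^G\sigma$ with $P'$ proper and $\sigma$ admissible. On admissible representations, $\Ind_{P'}^G$ has a right adjoint with admissible values, the functor of ordinary parts \cite{Em,Vi}. Its value at $\pi$ is nonzero. So it contains an irreducible admissible subrepresentation $\sigma'$: take one generated by its invariants under an open pro-$p$ subgroup, with these invariants of minimal positive dimension. By adjunction $\pi$ is a quotient of $\Ind_{P'}^G\sigma'$, a contradiction.

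So $Y(M)$ is finite. For all sufficiently small $K$, the map $y\mapsto y_K$ is a bijection from $Y(M)$ to the set of constituents of $M$ in $\cC_\delta(K)$. Semisimplicity is part of Proposition \ref{simple}. The root subgroups are divisible, so $G^+$ acts trivially on the finite transitive $G$-set $Y(M)$. In the semisimple simply connected case we have $G=G^+$.
\end{proof}

\section{Applications to the Schneider--Vign\'eras functor}\label{sec4}

\subsection{Generating subrepresentations}

\begin{thm}\label{generating}
Assume \eqref{H} and let $\pi$ be supercuspidal. If $V\subseteq\pi$ is a generating $B_+$-subrepresentation, then $V=\pi$. In particular $D(\pi)=\pi^\vee$.
\end{thm}
\begin{proof}
Let $K_1$ be the first congruence subgroup of $K_0:=\mathbf G(\mathcal O_F)$. Put $W:=\pi^{K_1}$, a nonzero finite dimensional space stable under $K_0$, and let $V_0$ be the span of $B_+W$. Since $V$ is generating, there is a $t\in T_+$ with $tW\subseteq V$. Then $tV_0\subseteq V$. So it suffices to prove $V_0=\pi$.

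The group $N_0$ normalizes $K_1$, and the Iwahori factorization gives $K_1t\subseteq N_0tK_1$ for $t\in T_+$. So $V_0$ is stable under $K_1$. By the Cartan decomposition we have $\pi=\sum_{g\in K_0/K_1}gV_0$. Hence the quotient $V_0^\vee$ of $M:=\pi^\vee$ has the full dimension $\delta=\dim M$. Let $M'\subset M$ be the inverse image of $(V_0^\vee)_{<\delta}$. It is a proper submodule stable under $K_1$, and $M/M'$ is pure. For $t\in T_+$ the inclusion $tV_0\subseteq V_0$ gives $M'\subseteq tM'$.

By Theorem \ref{finite} the set $Y(M)$ is finite. For a submodule $X\subseteq M$ put
$$\mu(X):=\sum_{y\in Y(M)}\frac{[X:y_K]}{[M:y_K]}\ .$$
Here the brackets are multiplicities in $\cC_\delta(K)$, and $K$ is so small that it preserves $X$ and the classes $y_K$ are distinct. The restriction of such a $y_K$ to a smaller group $K'$ is a multiple of $y_{K'}$. So $\mu(X)$ is independent of $K$, and consequently $\mu(gX)=\mu(X)$ for all $g\in G$.

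It follows that $tM'/M'$ has dimension less than $\delta$ for $t\in T_+$. It is a submodule of the pure module $M/M'$, so it is zero. Thus $M'$ is stable under $T$ and $K_1$, which generate $G$. As $M$ is simple we get $M'=0$. The annihilator of $V_0$ is contained in $M'$, so $V_0=\pi$.
\end{proof}

\subsection{The rank of $D(\pi)$}

Now let $F=\Qp$ and let $\pi$ be supercuspidal. Note that $\pi^{G^+}=0$. Otherwise the normal subgroup $G^+$ would act trivially, and $\pi$ would embed in a principal series representation. Let $\theta$ be the highest root, so that $N_\theta$ is the centre of $N$. For $\GL_2$, over any $p$-adic field, the next statement is due to Hu, Morra and Schraen \cite{HMS}.

\begin{lem}\label{faithful}
The ring $k[[N_0]]$ acts faithfully on $\pi$.
\end{lem}
\begin{proof}
Conjugation by $T$ embeds $N_0$ in a uniform group, so $N_0$ is a nilpotent complete $p$-valued group of finite rank. Its centre is topologically generated by one element $z_0\in N_\theta$. Ardakov's theorem \cite{Ar} states that a prime ideal $I$ of $k[[N_0]]$ with $(1+I)\cap N_0=\{1\}$ is generated by its intersection with the Iwasawa algebra of the centre. If instead the normal subgroup $(1+I)\cap N_0$ is nontrivial, then it meets the centre nontrivially. In both cases a nonzero prime $I$ contains a power of $z_0-1$.

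By the noetherian property every nonzero two-sided ideal contains a product of nonzero primes, hence some $z_0^{p^a}-1$. If the annihilator of $\pi$ were nonzero, then the kernel of $\pi$ would contain a nontrivial element of $N_\theta$. It would then contain $G^+$.
\end{proof}

\begin{lem}\label{disjoint}
Let $W,W'\subset\pi$ be finite dimensional. Then $zW\cap W'=0$ for some $z\in N_\theta$.
\end{lem}
\begin{proof}
Let $K_m$ be a principal congruence subgroup fixing $W$ and $W'$ pointwise. Suppose $v\in W$ and $zv\in W'$. The stabilizer of $v$ contains $K_m$, and it contains $z^{-1}\tau z\tau^{-1}\in N_\theta$ for $\tau\in T\cap K_m$. If $z$ is large enough in terms of $m$, it therefore contains the subgroup $p^{-m-1}\Zp$ of $N_\theta$, as well as the subgroup $p^m\Zp$ of $N_{-\theta}$. The group generated by these two contains $\theta^\vee(p)$. Conjugating $K_m$ by powers of this element, we see that $v$ is fixed by the two opposite unipotent radicals attached to $\theta^\vee$. These generate $G^+$, so $v=0$.
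\end{proof}

\begin{thm}\label{rank}
The module $\pi^\vee$ contains a free $k[[N_0]]$-module of infinite rank. Consequently Theorem \ref{A} holds.
\end{thm}
\begin{proof}
The space $\pi$ has countable dimension, and each vector generates a finite dimensional representation of $N_0$. By Lemma \ref{faithful} there is thus a sequence $(v_a,m_a)\in\pi\times\pi^\vee$ such that the only $\lambda\in k[[N_0]]$ with $m_a(\lambda v_a)=0$ for all $a$ is $\lambda=0$. Put $W_a:=k[N_0]v_a$. By Lemma \ref{disjoint} we can choose, one after another, elements $z_{a,i}\in N_\theta$ for $a,i\geq1$ such that the sum of all the spaces $z_{a,i}W_a$ is direct.

Choose $\mu_i\in\pi^\vee$ equal to $m_a\circ z_{a,i}^{-1}$ on $z_{a,i}W_a$ and to zero on $z_{a,i'}W_a$ for $i'\neq i$. Suppose that $\sum_i\mu_i\circ\lambda_i=0$ is a finite relation with $\lambda_i\in k[[N_0]]$. The elements $z_{a,i}$ commute with $N_0$, so evaluating at $z_{a,i}v_a$ gives $m_a(\lambda_iv_a)=0$ for all $a$ and $i$. Hence all the $\lambda_i$ vanish, and the $\mu_i$ are a basis of a free submodule.

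In the situation of Theorem \ref{A} we have $\pi^\vee=D(\pi)\subseteq D^0(\pi)$, by Theorem \ref{generating} and section \ref{prelimD}. By flatness, $\Lambda_\ell(N_0)\otimes_{o[[N_0]]}D^0(\pi)$ contains an infinite direct sum of copies of the nonzero module $\Lambda_\ell(N_0)/\varpi$. As $\Lambda_\ell(N_0)$ is noetherian, this module is not finitely generated.
\end{proof}

\begin{rems}
\begin{enumerate}
\item In Theorems \ref{B} and \ref{C}, supercuspidality was only used through the vanishing of the ordinary parts of $\pi$ for all proper parabolic subgroups.
\item One can reduce $\Lambda_\ell(N_0)\otimes D^0(\pi)$ further along $\ell$ to a $(\varphi,\Gamma)$-module in one variable. Nakayama's lemma is not available for modules that are not finitely generated. So Theorem \ref{A} does not decide whether this reduction, or the value of Breuil's functor \cite{Br}, is finite dimensional.
\end{enumerate}
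\end{rems}

\end{document}
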